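\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title{The Exponential Map and Semiprojectivity for the Algebras $qD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loring proved that a $K_0$ element of a quotient $B$ that comes from $\hom(q\C,B)$ has its boundary represented by a unitary in the unitized ideal $\tilde I$. We extend this from $\C$ to every separable $C^*$-algebra $D$: the boundary of a map $qD\to B$ is represented by an asymptotic morphism $SD\to I$, with no matrices. We characterize the classes in $E(D,B)$ whose boundaries always have this form, which enlarges Loring's set even for $D=\C$. His projective algebra has an analog $\PP_D$. For $D$ semiprojective and subhomogeneous, we show that projectivity of $\PP_D$ and semiprojectivity of $qD$ each hold exactly when $D$ is homotopy equivalent to a finite-dimensional algebra. In particular, $q(q\C)$ and $qC(\mathbb T)$ are not semiprojective.
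\end{abstract}
\maketitle

\section{Introduction}

A projection in a quotient $B=A/I$ lifts to a positive element $h$, and its boundary in $K_1(I)$ is given by the single unitary $e^{2\pi ih}$. Other elements of $K_0(B)$ may require matrices. Loring \cite[Theorem 3.1]{L} showed that none are required for an element realized in $\hom(q\C,B)$. His proof also showed that a certain algebra $\PP$ is projective, and reproved that its quotient $q\C$ is semiprojective \cite{LqC}. We examine what becomes of these three results when $\C$ is replaced by a separable $C^*$-algebra $D$.

We write $\tilde D$ for $D$ with a new unit adjoined, $S=C_0(0,1)$ and $SD=S\otimes D$. Let $\iota_0,\iota_1$ be the two inclusions of $D$ in $D*D$. Cuntz's algebra \cite{Cu} is
\[
qD=\ker(\id*\id:D*D\to D).
\]
The restriction $\kappa:qD\to D$ of $\id*0$ is a $KK$-equivalence. Thus a $*$-homomorphism or asymptotic morphism $\varphi:qD\to B$ has a class
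\[
x_\varphi=[\varphi]\circ[\kappa]^{-1}\in E(D,B).
\]
A short exact sequence of separable $C^*$-algebras
\begin{equation}\label{ext}
0\to I\to A\to B\to0
\end{equation}
has a boundary map $\partial:E(D,B)\to E(SD,I)$. For $D=\C$ this is, up to sign, the exponential map.

The main theorem, Theorem~\ref{main}, says that for every $D$ the boundary $\partial(x_\varphi)$ is the class of an asymptotic morphism
\[
SD\to I.
\]
It also gives the exact condition on $x\in E(D,B)$ for this to hold in every extension of $B$. For $D=\C$ we obtain Loring's conclusion on a subgroup of $K_0(B)$ that cannot be enlarged, and that can be bigger than the subgroup his classes generate. When $D$ is homotopy equivalent to a finite-dimensional algebra we get a true $*$-homomorphism $SD\to I$. For $D=C(X)$, with $X$ a finite complex, we determine exactly when a $*$-homomorphism is always available.

After stabilization there is nothing to prove, since $E(SD,I)=[[SD,I\otimes\K]]$ by Dadarlat and Loring \cite{DL}. Shulman's comparison of $qD$ with $S^2D$ \cite{Sh1} also takes place after tensoring with $\K$. The issue here, as in \cite{L}, is to do without $\K$.

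To generalize $\PP$, choose a surjection $\sigma:P\to D$ with $P$ separable and projective, and set
\[
\PP_D=\ker(\id*\sigma:D*P\to D).
\]
Our results hold for any choice of $\sigma$. The surjection $D*P\to D*D$ restricts to a surjection $\theta:\PP_D\to qD$. For semiprojective $D$ we prove
\[
D\simeq\text{finite-dimensional}\ \Longrightarrow\ \PP_D\text{ projective}\ \Longrightarrow\ qD\text{ semiprojective},
\]
where $\simeq$ is homotopy equivalence. Two cases were within reach of earlier work. For finite-dimensional $D$, semiprojectivity of $qD$ follows from Enders' theorem on ideals of finite codimension \cite{E1}. For projective $D$, both conclusions follow from Loring and Pedersen \cite[Theorem 5.3]{LP}.

In the last two sections we reverse both implications when $D$ is also subhomogeneous. The obstruction is a cohomology class on the space of states whose GNS representation has dimension at most $n$. We have not been able to decide whether the implications reverse for all semiprojective $D$.

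\begin{lem}\label{identify}
If $\sigma:C_0(0,1]\to\C$ is evaluation at $1$, then $\PP_\C$ is Loring's algebra $\PP$, the universal $C^*$-algebra for $h,k,x$ with
\[
hk=0,\qquad 0\le T=\begin{bmatrix}1-h&x^*\\x&k\end{bmatrix}\le1.
\]
\end{lem}
\begin{proof}
The algebra $\C*C_0(0,1]$ is universal for a projection $p$ and a positive contraction $y$, and $\PP_\C$ is the ideal generated by $y-p$. Put
\begin{equation}\label{gens}
h=p-pyp,\qquad k=(1-p)y(1-p),\qquad x=(1-p)yp,
\end{equation}
and let $w$ be the column with entries $p$ and $1-p$. Then $hk=0$, and $T$ is the orthogonal sum of $wyw^*$ and $\mathrm{diag}(1-p,0)$. So we have a map $\PP\to\PP_\C$. Its image is closed under multiplication by $p$ and contains $y-p=-h+x+x^*+k$, so it is onto.

Now represent $\PP$ faithfully and let $p$ be the range projection of $h$. From $T^2\le T$ we get $x^*x\le h$ and $xx^*\le k$, so $x=(1-p)xp$. Then $y=w^*Tw$ is a positive contraction and (\ref{gens}) holds. The faithful representation therefore factors through $\PP\to\PP_\C$.
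\end{proof}

\section{Multipliers of Subalgebras}

A surjection $\pi:A\to B$ of separable $C^*$-algebras extends to a surjection $\bar\pi:M(A)\to M(B)$, by the noncommutative Tietze theorem. We will also use Blackadar's homotopy lifting theorem \cite{B3}: a $*$-homomorphism from a semiprojective algebra to a quotient lifts if it is homotopic to one that lifts. The lemmas in this section adapt the method of extending a lifting problem from an ideal, as used in \cite{LP,E1,E2}.

\begin{lem}\label{cut}
Suppose $D$ is semiprojective and homotopy equivalent to a finite-dimensional algebra $F$. Let $\pi:A\to B$ be a surjection of separable $C^*$-algebras and $\alpha:D\to M(B)$ a $*$-homomorphism. There is a hereditary subalgebra $A_0\subseteq A$ with $\pi(A_0)=B$ such that $\alpha$ lifts to a $*$-homomorphism $D\to M(A_0)$.
\end{lem}
\begin{proof}
Choose $r:D\to F$ and $j:F\to D$ with $jr$ homotopic to $\id$. Extend $\alpha j$ to a unital map $\beta:\tilde F\to M(B)$. Averaging over the unitary group of $\tilde F$, we find a strictly positive contraction $h\in B$ that commutes with $\beta(\tilde F)$. The cone over $\tilde F$ is projective \cite[Chapter 10]{Lbook}, so $f\otimes a\mapsto f(h)\beta(a)$ lifts to
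\[
\mu:C_0(0,1]\otimes\tilde F\to A.
\]
Let $g=\mu(t\otimes1)$ and $A_0=\overline{gAg}$. Then $\pi(A_0)=\overline{hBh}=B$.

As a map into $A_0$, $\mu$ is nondegenerate. It therefore induces $\bar\beta:\tilde F\to M(A_0)$ with $\bar\beta(a)g=\mu(t\otimes a)$. Applying $\pi$ gives $\bar\pi(\bar\beta(a))h=\beta(a)h$, so $\bar\beta$ lifts $\beta$. Hence $\alpha jr$ lifts to $M(A_0)$, and by homotopy lifting so does $\alpha$.
\end{proof}

\begin{lem}\label{ideal}
Let $\rho:R\to D$ have a splitting $*$-homomorphism $s$ and kernel $K$. Let $\varphi:K\to B$ and $\pi:A\to B$ be surjections, and let $\bar\varphi:R\to M(B)$ extend $\varphi$. Assume $\alpha=\bar\varphi s$ lifts to $\bar\alpha:D\to M(A)$.
\begin{enumerate}
\item If $R=D*P$ with $P$ projective, and $s$ is the inclusion, then $\varphi$ lifts to $A$.
\item If $R$ is semiprojective and $\ker\pi$ is the closure of an increasing union of ideals $J_n$, then $\varphi$ lifts to some $A/J_n$.
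\end{enumerate}
\end{lem}
\begin{proof}
Let
\[
\hat A=\{(m,a)\in M(A)\oplus D\mid m-\bar\alpha(a)\in A\},
\]
and define $\hat B$ in the same way using $\alpha$. The map $\hat A\to\hat B$ is onto, with kernel $\ker\pi\oplus0$. Since $z-s\rho(z)\in K$ for $z\in R$, the pair $(\bar\varphi,\rho)$ maps $R$ into $\hat B$.

In case (1) we lift this pair to $\hat A$, using $(\bar\alpha,\id)$ on $D$ and projectivity on $P$. In case (2) we lift it to some $\hat A/(J_n\oplus0)$. Either way the second coordinate of the lift is still $\rho$. So $K$ is sent into $A$, respectively $A/J_n$.
\end{proof}

\section{The Exponential Map in $E$-Theory}

We use the Connes--Higson theory \cite{CH} as presented in \cite[Section 25]{B2}, with all algebras separable. The homotopy classes $[[A,B]]$ of asymptotic morphisms can be composed without stabilizing. Concatenation of loops makes $[[SD,SB]]$ a group, and there is a natural homomorphism
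\[
[[SD,SB]]\to E(D,B).
\]
The extension (\ref{ext}) determines $\delta\in[[SB,I]]$, and $\partial(x)=[\delta]\circ Sx$. An asymptotic morphism out of a semiprojective algebra is homotopic to a $*$-homomorphism.

\begin{lem}\label{section}
For every separable $D$ there is an asymptotic morphism $\gamma:SD\to SqD$ such that $S\kappa\circ\gamma$ is homotopic to the identity.
\end{lem}
\begin{proof}
Let $(e_t)_{t\ge1}$ be a continuous approximate unit of positive contractions in $qD$ that is quasicentral in $D*D$. For $f\in S$, $z\in D*D$ and $w\in qD$,
\begin{equation}\label{qc}
\|[f(re_t),z]\|\to0\quad\text{and}\quad\|f(re_t)w-f(r)w\|\to0,
\end{equation}
uniformly in $r\in[0,1]$. To see this, approximate $f$ by polynomials without constant term.

Let $\lambda(s)=1-|2s-1|$. For $f\in S$, let $f_-(s)$ be $f(2s)$ for $s\le\frac12$ and $0$ for $s\ge\frac12$. Define $\gamma_t$ on the algebraic tensor product of $S$ and $D$ by
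\[
\gamma_t(f\otimes a)(s)=f(\lambda(s)e_t)\,\iota_1(a)+f_-(s)\bigl(\iota_0(a)-\iota_1(a)\bigr).
\]
This lies in $qD$, is continuous in $(t,s)$, and vanishes at $s=0$ and $s=1$. For $s\ge\frac12$ it equals $f(\lambda(s)e_t)\iota_1(a)$. For $s\le\frac12$ it is uniformly asymptotic to $f(\lambda(s)e_t)\iota_0(a)$, by the second limit in (\ref{qc}). By the first limit, both expressions asymptotically preserve products and adjoints, uniformly in $s$.

We thus have a $*$-homomorphism into
\[
C_b([1,\infty),SqD)/C_0([1,\infty),SqD).
\]
It extends to $SD$ because $S$ is nuclear. Finally, $\id*0$ kills $\iota_1(D)$, so $S\kappa\circ\gamma$ is the map $f\otimes a\mapsto f_-\otimes a$. This is homotopic to the identity.
\end{proof}

\begin{thm}\label{main}
Let $D$ and $B$ be separable. The following are equivalent for $x\in E(D,B)$.
\begin{enumerate}
\item For every extension \textup{(\ref{ext})} of $B$, the boundary $\partial(x)$ is the class of an asymptotic morphism $SD\to I$.
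\item $x$ is in the image of $[[SD,SB]]$.
\end{enumerate}
Such $x$ form a subgroup. It contains $x_\varphi$ for every $*$-homomorphism, and every asymptotic morphism, $\varphi:qD\to B$.
\end{thm}
\begin{proof}
Condition (2) describes the image of a group homomorphism. If $x$ is the image of $\psi\in[[SD,SB]]$, then $\partial(x)$ is the class of $\delta\circ\psi\in[[SD,I]]$. Conversely, for the cone extension
\[
0\to SB\to C_0(0,1]\otimes B\to B\to0
\]
we have $\partial(x)=\pm Sx$, and suspension is an isomorphism on $E$-theory. So (1) implies that $\pm x$, and hence $x$, satisfies (2).

By Lemma~\ref{section}, the image of $\gamma$ in $E(D,qD)$ is $[\kappa]^{-1}$. Therefore $x_\varphi$ is the image of $S\varphi\circ\gamma$.
\end{proof}

\begin{cor}\label{K0}
An element $x\in K_0(B)$ has its boundary represented by a unitary in $\tilde I$, for every extension of $B$, if and only if $x$ is in the image of the Bott map $\pi_1(U(\tilde B))\to K_0(B)$. This image contains all classes realized in $\hom(q\C,B)$. For $B=\M_2(C(\C P^{13}))$ it is strictly larger than the subgroup they generate.
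\end{cor}
\begin{proof}
The first two statements are the case $D=\C$, because $S$ is semiprojective and $*$-homomorphisms $S\to I$ correspond to unitaries in $1+I$.

Let $X=\C P^{13}$. Since $q\C$ has three generators, $Z=\hom(q\C,\M_2)$ is a compact subset of $\mathbb R^{24}$. A class $x\in K^0(X)$ realized in $\hom(q\C,B)$ is pulled back along a map $X\to Z$. Hence $c_1(x)^{13}=0$, which forces $c_1(x)=0$. As $c_1$ is additive, it vanishes on the subgroup these classes generate.

On the other hand, there is a map $\Sigma X\to SU(2)=S^3$ of nonzero degree on the bottom cell. Indeed, $\pi_k(S^3)$ is finite for $k>3$, so at each skeleton we can kill the obstruction to extending by taking a pointwise power of the map. This gives a loop of unitaries in $B$ whose class has $c_1\ne0$.
\end{proof}

Loring's theorem does not assume separability. To recover it, replace $A$ by a separable subalgebra that maps onto $\varphi(q\C)$.

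We say that $D$ has \emph{strict boundaries} if, for every extension (\ref{ext}) and every $*$-homomorphism $\varphi:qD\to B$, the element $\partial(x_\varphi)$ is the class of a $*$-homomorphism $SD\to I$.

\begin{thm}\label{strict}
\begin{enumerate}
\item Suppose $F$ is finite-dimensional and there are $*$-homomorphisms $r:D\to F$ and $j:F\to D$ with $[jr]=1$ in $E(D,D)$. Then $D$ has strict boundaries.
\item Let $X$ be a finite CW complex with components $X_1,\dots,X_k$. Then $C(X)$ has strict boundaries if and only if $\tilde K^*(X_i)=0$ for all $i$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\psi:SD\to I$ be an asymptotic morphism representing $\partial(x_\varphi)$. Since $SF$ is semiprojective \cite{ELP}, $\psi\circ Sj$ is homotopic to a $*$-homomorphism $\psi'$. Then $\psi'\circ Sr$ has the same class as $\psi$.

(2) If the reduced groups vanish, the inclusion $\C^k\to C(X)$ is a $KK$-equivalence by the universal coefficient theorem. Evaluation at one point of each component is a left inverse, so (1) applies.

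Conversely, suppose $D=C(X)$ has strict boundaries, and let $J$ be $\C$ or $S$. Every element of $E(SD,J)=KK^1(D,J)$ is the class of an extension of $D$ by $J\otimes\K$, and so equals $\partial(x_\kappa)$ for that extension. Hence
\[
[SD,J\otimes\K]\to E(SD,J)
\]
is onto. Write $SD=C_0(Y\setminus\{y_0\})$, where $Y=\Sigma(X_+)$ is a connected finite complex. Segal's theorem \cite{Se,DN} says that $[C_0(Y\setminus\{y_0\}),C_0(\mathbb R^i)\otimes\K]$, under direct sum, is the reduced connective $K$-homology group $\tilde k_i(Y)$. Here $\tilde k_0(Y)=0$ and $\tilde k_1(Y)=H_1(Y)=\mathbb Z^k$.

So in $K$-homology, $K_1(X)=0$, and
\[
K_0(X)=\mathbb Z^k\oplus\bigoplus_i\tilde K_0(X_i)
\]
is generated by $k$ elements. Thus each $X_i$ has trivial reduced $K$-homology. By the universal coefficient theorem it has trivial reduced $K$-theory.
\end{proof}

In particular, the asymptotic morphisms in Theorem~\ref{main} cannot be replaced by $*$-homomorphisms when $D=C(\mathbb T)$. We turn to the analogs of Loring's two lifting results.

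\begin{thm}\label{proj}
Let $D$ be semiprojective.
\begin{enumerate}
\item If $D$ is homotopy equivalent to a finite-dimensional algebra, then $\PP_D$ is projective.
\item If $\PP_D$ is projective, then $qD$ is semiprojective.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Given $\varphi:\PP_D\to B$ and a surjection $A\to B$, we may assume that $\varphi$ is onto and $A$ is separable. By Lemma~\ref{cut}, after shrinking $A$ we may assume that $\bar\varphi|_D:D\to M(B)$ lifts to $M(A)$. Now apply Lemma~\ref{ideal}(1).

(2) Let $\varphi:qD\to A/J$ be given, with $J$ the closure of an increasing union of ideals $J_n$. Lift $\varphi\theta$ to $\psi:\PP_D\to A$. Put $A_0=\psi(\PP_D)$ and $B=\varphi(qD)$. The kernel of the surjection $A_0\to B$ is the closure of the union of the $A_0\cap J_n$. The map $\psi$ extends to $D*P\to M(A_0)$, and the restriction of this extension to $D$ lifts $\bar\varphi\iota_0$. Since $D*D$ is semiprojective, Lemma~\ref{ideal}(2) lifts $\varphi$ to some $A_0/(A_0\cap J_n)\subseteq A/J_n$.
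\end{proof}

\section{Truncating States}

Let $\Omega$ be the state space of $\tilde D$, a compact metrizable space. For $\omega\in\Omega$, let $\dim\omega$ be the dimension of its GNS space $H_\omega$, and let
\[
\Omega_n=\{\omega\in\Omega\mid\dim\omega\le n\}.
\]
This set is closed, because $\dim\omega$ is the supremum of the ranks of the matrices $[\omega(a_i^*a_j)]$. Given a self-adjoint $y\in D$, we write
\[
\var(\omega)=\omega(y^2)-\omega(y)^2.
\]
We will see that semiprojectivity of $qD$ allows us to truncate states continuously without ever raising their dimension. The mapping telescope in the proof is a standard device from shape theory \cite{B1}.

\begin{lem}\label{trunc}
Suppose $qD$ is semiprojective. Fix $y=y^*\in D$ and $c>0$, and let $C=\{\omega\mid\var(\omega)\ge c\}$. There is an integer $N$ and a continuous map
\[
[N,\infty]\times C\to\Omega,\qquad(t,\omega)\mapsto\omega^t,
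\]
with $\omega^\infty=\omega$ and $\dim\omega^t\le\min(\lceil t\rceil,\dim\omega)$.
\end{lem}
\begin{proof}
Let $\mathcal H$ be the Hilbert $C(\Omega)$-module obtained from the algebraic tensor product of $\tilde D$ and $C(\Omega)$ with inner product
\[
\langle a\otimes f,b\otimes g\rangle(\omega)=\overline{f(\omega)}\,\omega(a^*b)\,g(\omega).
\]
Its fiber at $\omega$ is $H_\omega$. Let $\pi$ be the action of $\tilde D$ on $\mathcal H$, let $\xi=1\otimes1$, and let $p\in\K(\mathcal H)$ be the rank-one projection onto $\xi$. Put $u=1-2p$. The representations $\pi$ and $u\pi(\cdot)u$ agree modulo $\K(\mathcal H)$, so as a pair they define
\[
\varphi:qD\to\K(\mathcal H).
\]
Let $z=(\iota_0(y)-\iota_1(y))^2\in qD$. From
\[
\pi(y)-u\pi(y)u=2p\pi(y)(1-p)+2(1-p)\pi(y)p
\]
we obtain
\begin{equation}\label{eigen}
\varphi(z)\xi=4p\pi(y)(1-p)\pi(y)\xi=4\var\cdot\,\xi.
\end{equation}

Let $a_1,a_2,\dots$ be dense in $\tilde D$. Let $K_k$ be the closed span of the operators $f\pi(a_i)p\pi(a_j)^*$ with $i,j\le k$ and $f\in C(\Omega)$. These are increasing $C^*$-subalgebras with dense union in $\K(\mathcal H)$, and $K_kH_\omega$ has dimension at most $k$. Consider
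\[
\mathcal T=\{G\in C([1,\infty],\K(\mathcal H))\mid G(t)\in K_{\lceil t\rceil}\text{ for }t<\infty\}.
\]
Evaluation at $\infty$ maps $\mathcal T$ onto $\K(\mathcal H)$. Its kernel is the closure of the union of the ideals of functions vanishing on $[k,\infty]$. Semiprojectivity thus provides a point-norm continuous path of $*$-homomorphisms $\varphi_t$, for $t\in[N,\infty]$, with $\varphi_\infty=\varphi$ and $\varphi_t(qD)\subseteq K_{\lceil t\rceil}$ for finite $t$.

For $a\in\tilde D$ and $\omega\in C$, define
\[
\omega^t(a)=\frac{\langle\xi,\varphi_t(z\tilde\iota_0(a)z)\xi\rangle(\omega)}{\langle\xi,\varphi_t(z^2)\xi\rangle(\omega)}.
\]
By (\ref{eigen}), the denominator tends uniformly to $16\var(\omega)^2\ge16c^2$. So after increasing $N$, the state $\omega^t$ is defined and jointly continuous. Equation (\ref{eigen}) also gives $\omega^\infty=\omega$.

The representation of $qD$ on $\overline{\varphi_t(qD)H_\omega}$ extends to $D*D$, and $\omega^t$ is a vector state for the resulting action of $\tilde\iota_0(\tilde D)$. This space has dimension at most $\min(\lceil t\rceil,\dim\omega)$.
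\end{proof}

\begin{cor}\label{rfd}
If $qD$ is semiprojective, then $D$ is residually finite-dimensional.
\end{cor}
\begin{proof}
A state outside $\Omega_1$ has positive variance for some $y$. By Lemma~\ref{trunc} it lies in the closure of $\bigcup\Omega_n$. So this union is dense in $\Omega$.
\end{proof}

This should be compared with Shulman's theorem that $qD$ is always quasidiagonal \cite[Theorem 38]{Sh2}. It rules out the Cuntz algebras and the Toeplitz algebra. For subhomogeneous algebras we need the following finer consequence of Lemma~\ref{trunc}.

\begin{thm}\label{push}
Suppose $qD$ is semiprojective and $y=y^*\in D$. There is an integer $N$ so that for every $n$ there is a map $g:\Omega_n\to\Omega_n$, homotopic to the identity, whose range contains no state $\omega$ with both $\var(\omega)\ge1$ and $\dim\omega>N$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{trunc} with $c=\frac13$. By compactness we may increase $N$ so that $|\var(\omega^t)-\var(\omega)|<\frac13$ on $[N,\infty]\times C$. Choose a continuous $\tau:\Omega\to[N,\infty]$ that equals $\infty$ where $\var\le\frac13$ and equals $N$ where $\var\ge\frac23$. For $s\in[N,\infty]$ let
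\[
g_s(\omega)=\begin{cases}\omega^{\max(s,\tau(\omega))}&\text{if }\var(\omega)\ge\frac13,\\ \omega&\text{if }\var(\omega)\le\frac13.\end{cases}
\]
This homotopy preserves each $\Omega_n$, and $g_\infty=\id$. Take $g=g_N$. If $\var(g(\omega))\ge1$, then $\var(\omega)>\frac23$, so $g(\omega)=\omega^N\in\Omega_N$.
\end{proof}

\section{Obstructing Semiprojectivity}

A one-dimensional NCCW complex \cite{ELP} is an algebra
\[
D=\{(f,a)\in C([0,1],F)\oplus G\mid f(0)=\phi_0(a),\ f(1)=\phi_1(a)\},
\]
with $F$ and $G$ finite-dimensional and $\phi_0,\phi_1:G\to F$ arbitrary $*$-homomorphisms. We call the simple summands of $G$ \emph{vertices} and those of $F$ \emph{edges}. A summand $\M_d$ has \emph{size} $d$. The irreducible representations of $D$ are given by the vertices and by the interior points of the edges.

Each of the two ends of an edge is a representation of $G$. An end is \emph{tight} if it is irreducible, and so equivalent to a vertex of the same size. Otherwise it is \emph{loose}, and this includes the zero representation. Form a graph $\Gamma_d$ from the vertices and edges of size $d$, attaching each tight end to its vertex and leaving the loose ends open. A \emph{circuit} is an embedded circle in some $\Gamma_d$, or an embedded open arc in some $\Gamma_d$ running from one loose end to another.

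\begin{lem}\label{collapse}
A one-dimensional NCCW complex with no circuit is homotopy equivalent to a finite-dimensional algebra.
\end{lem}
\begin{proof}
We induct on the number of edges. Let $d$ be the largest size of an edge. A component of $\Gamma_d$ containing an edge is a tree with at most one loose end. So it has a vertex $v$ attached to exactly one end, belonging to an edge $e$ say. As $d$ is maximal, $v$ is not a subrepresentation of any other end.

Let $D'$ be the complex with $v$ and $e$ deleted, and let $\rho$ be the other end of $e$. Then
\[
D\cong\{(z,f)\in D'\oplus C([0,1],\M_d)\mid f(0)=\rho(z)\}.
\]
Shrinking the interval to $0$ shows that $D\simeq D'$. The complex $D'$ has no circuit.
\end{proof}

The model for the next lemma is the classical fact that the probability measures on $\mathbb T$ with at most $n$ atoms form a $(2n-1)$-sphere.

\begin{lem}\label{stable}
Let $D$ be a one-dimensional NCCW complex and $e$ an edge of size $d$ that lies in a circuit. Let $n=md$, and let $\omega$ be a convex combination, with positive weights, of pure states at $m$ distinct interior points of $e$. Then $\omega$ is in the range of every map $\Omega_n\to\Omega_n$ that is homotopic to the identity.
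\end{lem}
\begin{proof}
The algebra $\tilde D$ is an NCCW complex with one more vertex and with unital ends. The edge $e$ still lies in a circuit $L$ of $\tilde D$. Indeed, for $d\ge2$ the graph is unchanged, and for $d=1$ an arc closes up through the new vertex. We work in $\tilde D$, where a loose end is a sum of at least two vertices, counted with multiplicity. Let $k=2n-1$.

\emph{Step 1: a stratification of $\Omega_n$.} A state in $\Omega_n$ is uniquely a sum $\sum_j\mathrm{Tr}(T_j\pi_j(\cdot))$, where the $\pi_j$ are distinct vertices or interior points of edges and the $T_j$ are nonzero positive matrices. If $\pi_j$ has size $d_j$ and $T_j$ has rank $r_j$, then $\pi_j$ has multiplicity $r_j$ in the GNS representation. That representation has dimension $n'=\sum d_jr_j\le n$.

The positive $d_j\times d_j$ matrices of rank $r_j$ form a manifold of dimension $2d_jr_j-r_j^2$. Fix the vertices that occur, the number of points on each edge, and the ranks. The corresponding states form a \emph{stratum}, which is a continuous injective image of a manifold of dimension
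\[
2n'-1-\sum_{\text{vertices}}r_j^2-\sum_{\text{edge points}}(r_j^2-1).
\]
So the stratum is a countable union of compact sets of at most this dimension. The dimension exceeds $k-2$ only if $n'=n$, all $r_j$ equal $1$, and at most one vertex occurs.

\emph{Step 2: a cycle.} Let $\hat L$ be $L$ with its loose ends restored, so that $\hat L$ is a circle or a closed interval. Conjugating along the edges by paths of unitaries, we obtain a continuous family of representations $\sigma_x:\tilde D\to\M_d$, for $x\in\hat L$, with $\sigma_x$ equivalent to the representation at $x$. Let
\[
Z=\hat L^m\times(\C P^{d-1})^m\times\Delta^{m-1},
\]
and define $\Phi:Z\to\Omega_n$, using unit vectors $\eta_i$, by
\[
\Phi(x,[\eta],\lambda)=\sum_{i=1}^m\lambda_i\langle\eta_i,\sigma_{x_i}(\cdot)\eta_i\rangle.
\]
Let $Z_0$ be the open subset where all $\lambda_i>0$ and the $x_i$ are distinct points of $L$. It is a manifold without boundary, of dimension
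\[
m+m(2d-2)+m-1=k.
\]
Put $Y=\Phi(Z)$ and $U=\Phi(Z_0)$.

If $\Phi(x,[\eta],\lambda)$ has dimension $n$, then all $\lambda_i>0$ and its GNS representation is $\bigoplus\sigma_{x_i}$. This has two consequences.

First, $\Phi^{-1}(U)=Z_0$, and the fibers over $U$ are the orbits of the free action of the symmetric group on $Z_0$. Since $Z$ is compact, $\Phi:Z\to Y$ is a quotient map. Hence $U$ is open in $Y$ and is a $k$-manifold.

Second, if a point of $Y$ lies in a stratum of dimension greater than $k-2$, then $\bigoplus\sigma_{x_i}$ is multiplicity free and contains at most one vertex. So the $x_i$ are distinct and none is a loose end, which puts the point in $U$. By the countable sum theorem for covering dimension,
\begin{equation}\label{codim}
\dim(Y\setminus U)\le k-2.
\end{equation}

\emph{Step 3: $U$ is a neighborhood of $\omega$ in $\Omega_n$.} Take disjoint open intervals $I_i$ in $e$ around the $m$ points. Choose positive elements $b_i\in C_0(I_i,\M_d)\subseteq D$ with $\omega(b_i)>0$. Suppose $\omega'\in\Omega_n$ satisfies $\omega'(b_i)>0$ for all $i$. Its GNS representation then has an irreducible summand in each $I_i$. These summands already have total dimension $n$, so $\omega'\in U$.

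\emph{Step 4: cohomology.} Suppose $g:\Omega_n\to\Omega_n$ is homotopic to the identity and misses $\omega$. Its range is compact, so by Step 3 it misses some $V\subseteq U$ that is open in $\Omega_n$ and homeomorphic to $\mathbb R^k$. We use \v{C}ech cohomology with coefficients in $\mathbb Z/2$. The two composites
\[
H^k_c(V)\to H^k(\Omega_n)\to H^k(Y),\qquad H^k_c(V)\to H^k_c(U)\to H^k(Y)
\]
are equal. In the second composite, the first map is injective by Poincar\'e duality. The other map is injective because $H^{k-1}(Y\setminus U)=0$ by (\ref{codim}).

Therefore the generator of $H^k_c(V)$ has a nonzero image $\zeta\in H^k(\Omega_n)$. But $\zeta$ restricts to zero on $\Omega_n\setminus V$, which contains the range of $g$. So $\zeta=g^*\zeta=0$, a contradiction.
\end{proof}

\begin{thm}\label{nccw}
If $D$ is a one-dimensional NCCW complex, then $qD$ is semiprojective if and only if $D$ has no circuit.
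\end{thm}
\begin{proof}
The algebra $D$ is semiprojective \cite[Theorem 6.2.2]{ELP}. If it has no circuit, apply Lemma~\ref{collapse} and Theorem~\ref{proj}.

Now suppose that an edge $e$ of size $d$ lies in a circuit and that $qD$ is semiprojective. Let $y\in C_0((0,1),\M_d)\subseteq D$ be a self-adjoint element supported in $e$, equal to $1$ on one subinterval and to $-1$ on another. Take $N$ from Theorem~\ref{push} and an even $m$ with $n=md>N$. Let $\omega$ be the average of pure states at $m$ distinct points, half of them in each subinterval. Then $\var(\omega)=1$ and $\dim\omega=n$. Theorem~\ref{push} gives a self-map of $\Omega_n$ that is homotopic to the identity and misses $\omega$. This contradicts Lemma~\ref{stable}.
\end{proof}

\begin{lem}\label{unital}
If $D$ is unital and $qD$ is semiprojective, then $D$ is semiprojective.
\end{lem}
\begin{proof}
Let $\alpha:D\to A/J$ be given, with $J$ the closure of an increasing union of ideals $J_n$. After partially lifting the projection $\alpha(1)$ and cutting down, we may assume that $A$ and $\alpha$ are unital. Lift $\alpha\kappa$ to $\psi:qD\to A/J_n$.

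For $z=\iota_0(1)-\iota_1(1)$, the element $\psi(z)$ lifts $1$, so it is invertible once $n$ is large. Then $\psi(qD)$ contains the unit, and $\psi$ extends to $\bar\psi:D*D\to A/J_n$. The equation $\bar\psi(\iota_0(a))\psi(z)=\psi(\iota_0(a)z)$ shows that $\bar\psi\iota_0$ lifts $\alpha$.
\end{proof}

\begin{thm}\label{class}
For a separable, semiprojective, subhomogeneous $C^*$-algebra $D$, the following are equivalent.
\begin{enumerate}
\item $D$ is homotopy equivalent to a finite-dimensional algebra.
\item $\PP_D$ is projective.
\item $qD$ is semiprojective.
\end{enumerate}
When $D$ is unital, \textup{(3)} by itself implies that $D$ is semiprojective.
\end{thm}
\begin{proof}
In view of Theorem~\ref{proj} and Lemma~\ref{unital}, it remains to show that (3) implies (1). By Enders' structure theorem \cite[Theorem 5.1.2 and Corollary 5.2.1]{E2}, a semiprojective subhomogeneous algebra $D$ contains a one-dimensional NCCW complex $D_1$ as a deformation retract. That is, there is a $*$-homomorphism $r:D\to D_1$ that fixes $D_1$ and is homotopic to $\id_D$.

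By functoriality, $qD_1$ is a retract of $qD$, so it is semiprojective. By Theorem~\ref{nccw}, $D_1$ has no circuit. Lemma~\ref{collapse} finishes the proof.
\end{proof}

\begin{cor}
For a compact metrizable space $X$, the algebra $qC(X)$ is semiprojective if and only if $X$ is a finite disjoint union of absolute retracts of dimension at most one.
\end{cor}
\begin{proof}
By S{\o}rensen and Thiel \cite{ST}, $C(X)$ is semiprojective if and only if $X$ is an ANR of dimension at most one. Passing to character spaces, we see that $C(X)$ is homotopy equivalent to a finite-dimensional algebra if and only if $X$ is homotopy equivalent to a finite set. A contractible ANR is an absolute retract, so Theorem~\ref{class} applies.
\end{proof}

\begin{cor}
The algebra $qD$ is not semiprojective when $D$ is $q\C$, $\C*\C$, $C(\mathbb T)$, or a dimension-drop algebra
\[
\{f\in C([0,1],\M_k\otimes\M_l)\mid f(0)\in\M_k\otimes1,\ f(1)\in1\otimes\M_l\}\qquad(k,l\ge2).
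\]
\end{cor}
\begin{proof}
The complex $C(\mathbb T)$ has a circle in $\Gamma_1$. Each of the others is an NCCW complex with a single edge, both of whose ends are loose.
\end{proof}

\end{document}
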